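\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\par\medskip}
\newenvironment{restate}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\newcommand{\BSM}{\mathrm{BSM}}
\newcommand{\HIS}{\mathrm{HIS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\problem}[3]{\par\medskip\noindent{\em Name:} #1\par\noindent
{\em Instance:} #2\par\noindent{\em Output:} #3\par\medskip}

\begin{document}
\title{{\Large\bf The Complexity of Approximating\\ Balanced Stable Matchings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well one can approximate a {\em balanced} stable matching, that is,
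a stable matching minimizing the larger of the men's total rank and the women's
total rank. Feder proved that this problem is NP-hard and gave a
$2$-approximation algorithm. We show that no smaller constant is achievable,
assuming the Small Set Expansion Hypothesis and $\mathrm{P}\neq\mathrm{NP}$.
The lower bound already holds when preference lists are determined by distances
in the plane, or by dot products in three dimensions. Its proof adapts the
geometric encoding of bipartite graphs that Chebolu, Goldberg and Martin
devised for counting stable matchings. With no hypothesis, we show that
achieving a constant below~$2$ is equivalent to a search problem about
independent sets in bipartite graphs. Finally, we use this equivalence to improve
the approximation ratio to $2-\Omega(1/\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

\subsection{Balanced stable matchings}

In a {\em stable matching instance}, each of $n$ men ranks all $n$ women in strict
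order, and each woman ranks all the men. A man and a woman {\em block} a perfect
matching if each prefers the other to their assigned partner. The matching is
{\em stable} if no pair blocks it. The algorithm of Gale and Shapley~\cite{GS}
always finds a stable matching, but the one it finds is the best for every man and
the worst for every woman. Much later work therefore concerns stable matchings
that treat the two sides more evenly (see~\cite{GI,Manlove}).

Give rank~$1$ to a person's first choice, rank~$2$ to the second, and so on. For a
matching~$\cM$, let $x(\cM)$ be the sum of the ranks that the men give to their
partners, and let $y(\cM)$ be the same sum for the women. An {\em egalitarian}
stable matching minimizes $x+y$. Irving, Leather and Gusfield~\cite{ILG} showed
how to find one in polynomial time, but it may put almost the whole cost on one
side. A {\em sex-equal} stable matching minimizes $|x-y|$. Finding one is
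NP-hard~\cite{Kato}, and it may be poor for both sides. Feder~\cite{Feder}
proposed minimizing $\max\{x,y\}$, which addresses both objections. The
minimizers are called {\em balanced}.

Feder showed that this problem is NP-hard and that it can be approximated within
a factor of~$2$. Indeed, if $\cM$ is egalitarian and $\cM^*$ is balanced, then
\begin{equation}\label{eq:two}
\max\{x(\cM),y(\cM)\}\le x(\cM)+y(\cM)\le x(\cM^*)+y(\cM^*)
\le 2\max\{x(\cM^*),y(\cM^*)\}.
\end{equation}
The problem has since been studied from the parameterized point of
view~\cite{GRSZ,CR}, and Iwama, Miyazaki and Yanagisawa~\cite{IMY} gave
approximation algorithms for the related sex-equal problem. As far as we know,
however, the factor~$2$ has not been improved in more than thirty years, and no
constant lower bound on the achievable ratio has been given. Our aim is to close
this gap.

One might expect structured preferences to make the problem easier. In the
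{\em $k$-attribute model}~\cite{BGR}, each person~$p$ has a position vector
$\bar p$ and a preference vector $\hat p$ in $\mathbb{Q}^k$, and ranks the
people~$q$ of the other sex by decreasing $\hat p\cdot\bar q$. In the
{\em $k$-Euclidean model}, $p$ ranks them by increasing distance from $\hat p$ to
$\bar q$. Neither model permits ties. Chebolu, Goldberg and Martin~\cite{CGM}
showed that $3$-attribute and $2$-Euclidean instances can encode any bipartite
graph, and deduced that approximately counting stable matchings in these models
is as hard as in general. Cheng and Rosenbaum~\cite{CR} later realized arbitrary
rotation posets in several restricted models. We carry the encoding
of~\cite{CGM} over from counting to optimization.

The problems that we consider are the following.

\problem{$\BSM$.}{A stable matching instance with $n$ men and $n$ women.}{A stable
matching $\cM$ minimizing $\max\{x(\cM),y(\cM)\}$.}

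\problem{$\BSM(k\textrm{-attribute})$, $\BSM(k\textrm{-Euclidean})$.}{A stable
matching instance in the named model, given by its vectors or points.}{A stable
matching $\cM$ minimizing $\max\{x(\cM),y(\cM)\}$.}

\subsection{Half-size independent sets (a brief introduction)}

A largest independent set in a bipartite graph can be found in polynomial time,
but it may lie entirely on one side. The next problem asks for an independent set
that meets both sides substantially. Its parameter $\beta\in(0,1/2]$ is a rational
constant or, more generally, a non-increasing polynomial-time computable function
of~$N$.

\problem{$\HIS(\beta)$.}{A bipartite graph $G=(V_1\cup V_2,E)$ with
$|V_1|=|V_2|=N$, promised to have an independent set with at least $N/2$ vertices
on each side.}{An independent set with at least $\beta N$ vertices on each side.}

This is a form of the balanced biclique problem, stated for the bipartite
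complement. Manurangsi~\cite{Man} proved that the corresponding gap problem is
hard under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and
Steurer~\cite{RS}. Bhangale et al.~\cite{BGHKK} had earlier obtained hardness for
balanced bicliques from a strengthening of the Unique Games Conjecture. Dudycz,
Manurangsi and Marcinkowski~\cite{DMM} used these hypotheses to determine the
approximability of a different problem, maximum stable matching with ties and
incomplete lists. Our instances have complete lists and no ties.

\subsection{Our results}

Our first theorem identifies what is needed to beat the factor~$2$ by a constant.

\begin{theorem}\label{thm:equiv}
Fix $k\ge2$ and $k'\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\BSM$ has a $(2-\varepsilon)$-approximation algorithm for some constant
$\varepsilon>0$.
\item[(b)] The same holds for $\BSM(k\textrm{-Euclidean})$.
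\item[(c)] The same holds for $\BSM(k'\textrm{-attribute})$.
\item[(d)] $\HIS(\beta)$ is solvable in polynomial time for some constant $\beta>0$.
\end{enumerate}
\end{theorem}

The second shows that Feder's constant is optimal under SSEH.

\begin{theorem}\label{thm:hard}
Assume SSEH. For every $\varepsilon>0$, it is NP-hard to approximate $\BSM$ within
$2-\varepsilon$. This remains so in the $k$-Euclidean model for $k\ge2$ and in the
$k$-attribute model for $k\ge3$.
\end{theorem}

The third shows that a lower-order improvement is nevertheless possible.

\begin{theorem}\label{thm:alg}
For some constant $c>0$, $\BSM$ has a randomized approximation algorithm with
ratio $2-c/\sqrt{\log 2n}$.
\end{theorem}

Theorems~\ref{thm:equiv} and~\ref{thm:alg} are unconditional.
Theorem~\ref{thm:hard} is not. A proof of the Unique Games Conjecture was recently
announced~\cite{UGT}, but we do not know how to derive SSEH, or
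Theorem~\ref{thm:hard}, from it. By Theorem~\ref{thm:equiv}, any proof that the
factor~$2$ is optimal must also prove that $\HIS$ is hard.

Section~\ref{sect:approx} gives definitions and states the two complexity results
that we quote. Section~\ref{sect:comb} recalls the combinatorics of stable
matchings and explains the plan of the reduction. Section~\ref{sect:euclid}
constructs the $2$-Euclidean instances. Section~\ref{sect:attr} transfers them to
the attribute model, proves Theorem~\ref{thm:hard}, and derives lower bounds for
two other measures of fairness. Section~\ref{sect:alg} proves
Theorems~\ref{thm:equiv} and~\ref{thm:alg}.

\section{Approximation algorithms and small set expansion}\label{sect:approx}

We write $\OPT$ for the minimum of $\max\{x,y\}$ over the stable matchings of an
instance. A {\em $\rho$-approximation algorithm} runs in polynomial time and
returns a stable matching with $\max\{x,y\}\le\rho\cdot\OPT$. A randomized
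algorithm must meet this bound with probability at least $3/4$. Logarithms are to
base~$2$.

In a regular edge-weighted graph, the {\em expansion} of a vertex set is the weight
of the edges leaving it divided by the sum of its degrees. SSEH~\cite{RS} asserts
that for every $\eta>0$ there is a $\mu>0$ for which it is NP-hard to distinguish
two cases: some set containing a $\mu$ fraction of the vertices has expansion at
most~$\eta$, or every such set has expansion at least $1-\eta$. We use SSEH only
through the following result, which is stated in~\cite{Man} for bicliques in the
bipartite complement.

\begin{theorem}[Manurangsi~\cite{Man}]\label{thm:man}
Assume SSEH. For every $\delta>0$, given a bipartite graph with $N$ vertices on each
side, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] Some independent set has at least $(1/2-\delta)N$ vertices on each side.
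\item[No:] No independent set has at least $\delta N$ vertices on each side.
\end{description}
\end{theorem}

In a directed graph with nonnegative arc capacities, the {\em capacity} of a vertex
set~$S$ is the total capacity of the arcs leaving~$S$. The set is
{\em $\alpha$-balanced} if both $S$ and its complement contain at least an $\alpha$
fraction of the vertices. Our algorithm uses the following pseudo-approximation for
directed balanced separators.

\begin{theorem}[Agarwal, Charikar, Makarychev and Makarychev~\cite{ACMM}]\label{thm:acmm}
There are constants $\alpha\in(0,1/3]$ and $K\ge1$ and a randomized polynomial-time
algorithm with the following property. Given a capacitated directed graph on
$\nu\ge2$ vertices, with probability at least $3/4$ it returns an $\alpha$-balanced
set whose capacity is at most $K\sqrt{\log\nu}$ times the minimum capacity of a
$\frac13$-balanced set.
\end{theorem}

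\section{Combinatorics of the stable matching problem}\label{sect:comb}

Sections~\ref{sect:opt} and~\ref{sect:rot} collect standard facts. Proofs can be
found in~\cite{GI}.

\subsection{The two extreme matchings}\label{sect:opt}

Every instance has a {\em male-optimal} stable matching, in which each man has his
best partner over all stable matchings and each woman has her worst. Symmetrically,
it has a {\em female-optimal} stable matching. In any stable matching, therefore,
each person's partner lies weakly between that person's partners in these two. We
write $x_0$ for the value of~$x$ at the male-optimal matching and $y_0$ for the
value of~$y$ at the female-optimal matching.

\subsection{Rotations and their costs}\label{sect:rot}

A {\em rotation} is a cyclic exchange of partners that takes a stable matching to
one immediately above it in the women's order. A rotation~$r$ specifies the old and
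new partner of everyone involved. So, wherever it is applied, it raises $x$ by the
same positive integer $a(r)$ and lowers $y$ by the same positive integer $b(r)$.
The rotations form a partially ordered set $(P,\preceq)$.

\begin{theorem}[Irving and Leather~\cite{IL}; Gusfield~\cite{Gusfield}]\label{thm:rot}
Applying the rotations of a downset $\cD\subseteq P$ to the male-optimal matching
gives a stable matching $\cM_\cD$, and $\cD\mapsto\cM_\cD$ is a bijection between
downsets and stable matchings. The poset, its rotations, and the map can be computed
in polynomial time.
\end{theorem}

Consequently,
\begin{equation}\label{eq:costs}
x(\cM_\cD)=x_0+\sum_{r\in\cD}a(r),\qquad y(\cM_\cD)=y_0+\sum_{r\notin\cD}b(r).
\end{equation}
Since $x$ and $y$ never exceed $n^2$, neither do $\sum_r a(r)$ and $\sum_r b(r)$.

\subsection{Vertex covers, independent sets, and stable matchings}\label{sect:idea}

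Regard a bipartite graph $G=(V_1\cup V_2,E)$ as a poset with $V_1$ below~$V_2$. A
set $\cD$ is a downset exactly when $(V_1\cap\cD)\cup(V_2\setminus\cD)$ is a vertex
cover, that is, the complement of an independent set. By~(\ref{eq:costs}), men pay
for rotations that have been applied and women pay for those that have not. Suppose
that the rotations in $V_1$ are expensive only for the men, and those in $V_2$ only
for the women. Then $x$ and $y$ measure the two sides of the cover.

To arrange this in the plane we use the main idea of~\cite{CGM}. People are assigned
to the {\em edges} of~$G$. The women's positions group these people by their endpoint
in one class, and the men's positions group them by their endpoint in the other.
Each of the two pictures is a row of disjoint clusters, however complicated $G$ is.
Two edges never lie together in both pictures, so their people do not interfere.
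From~\cite{CGM} we also take the use of a distant preference point, whose owner
ranks a whole class of people in one block.

Counting depends only on the shape of the rotation poset, whereas we must also
control the ranks. We use the familiar device of inflating ranks with dummy
couples. The geometry has to place all the dummies between the two partners of one
person per vertex, and out of everyone else's way. We achieve this with gadgets that
differ from those of~\cite{CGM}, and we prove everything about them directly.

\section{Balanced stable matchings in the $k$-Euclidean model ($k\ge2$)}\label{sect:euclid}

This section proves the following lemma.

\begin{lemma}\label{lem:main}
Given a bipartite graph $G=(V_1\cup V_2,E)$ with $|V_1|=|V_2|=N$, one can construct
in polynomial time a $2$-Euclidean instance and a positive integer~$D$ with the
following properties. Every stable matching $\cM$ determines, in polynomial time, a
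vertex cover $C$ of~$G$ such that
\begin{align*}
D(|C\cap V_1|+1)&\le x(\cM)\le D(|C\cap V_1|+2),\\
D(|C\cap V_2|+1)&\le y(\cM)\le D(|C\cap V_2|+2).
\end{align*}
Every vertex cover of $G$ is determined by some stable matching.
\end{lemma}

We first place the people and read off the beginnings of their lists. We then find
the two extreme matchings, describe all the stable matchings, and compute their
costs. Throughout, $u$ denotes a vertex of~$V_1$, $v$ a vertex of~$V_2$, and $z$ a
vertex of either class.

\subsection{Construction of the stable matching instance}

\subsubsection{Gadgets and dummies}

For each $g\in V_1\cup E\cup V_2$ there is a {\em gadget} with two men $M_g,M'_g$ and
two women $w_g,w'_g$. Each of them has a designated {\em first partner} and
{\em second partner}:
\[
\begin{array}{l|cccc}
\text{person}&M_g&M'_g&w_g&w'_g\\\hline
\text{first partner}&w_g&w'_g&M'_g&M_g\\
\text{second partner}&w'_g&w_g&M_g&M'_g
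\end{array}
\]
A gadget is {\em off} in a matching if both of its men have their first partners.
It is {\em on} if both of its women do. In either case the two people of the other
sex have their second partners.

Let $m=|E|$. The gadgets contain $n_0=2(2N+m)$ men and $n_0$ women. Put $D=n_0^2$
and add $D$ {\em dummy couples} $(Q_j,q_j)$, $1\le j\le D$. The two members of a dummy
couple are each other's first partners. The instance has $n=n_0+D$ people of each sex.

\subsubsection{Assigning position and preference points}

Number the vertices from $1$ to $2N$ and the edges from $1$ to~$m$. Let $X_z=10i$
for the $i$th vertex~$z$, and let $t_e=1+j/(10m)$ for the $j$th edge~$e$. Thus the
numbers $t_e$ are distinct and lie in $(1,1.1]$. Let $H=(20N+2)^2$. The position
points are
\[
\begin{array}{l|cccc}
g&\bar w_g&\bar w'_g&\bar M_g&\bar M'_g\\\hline
u\in V_1&(X_u,-1)&(X_u,1)&(X_u,1)&(X_u,-1)\\
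v\in V_2&(X_v,1)&(X_v,-1)&(X_v,-1)&(X_v,1)\\
e=(u,v)&(X_u-t_e,0)&(X_u+t_e,0)&(X_v-t_e,0)&(X_v+t_e,0)
\end{array}
\]
together with $\bar Q_j=\bar q_j=(j/D,-2H)$. People of the same sex have distinct
positions. We call the second coordinate of a position its {\em height}. Any two
first coordinates differ by at most $\sqrt H$.

The {\em women's cluster} at~$z$ consists of $w_z$, $w'_z$ and, if $z\in V_1$, the
women of the edges at~$z$. The {\em men's cluster} at~$z$ consists of $M_z$, $M'_z$
and, if $z\in V_2$, the men of the edges at~$z$. The members of either cluster lie
within distance $1.1$ of $(X_z,0)$.

Each vertex has two {\em far-sighted} people, with preference points
\[
\hat M_u=(X_u,-H),\qquad \hat w'_u=(X_u,H),\qquad
\hat M_v=(X_v,H),\qquad \hat w'_v=(X_v,-H).
\]
Everyone else is {\em near-sighted}. A near-sighted person's preference point is the
position of that person's first partner.

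These points produce some ties, which we remove by moving each preference point by
$(s,s^2)$ for some $s\in\{\zeta,2\zeta,\ldots,(n^2+1)\zeta\}$. For a given person,
ties occur only on the at most $\binom n2$ perpendicular bisectors of pairs of
positions. Each bisector meets the parabola at most twice, so some choice of $s$
avoids them all. A difference of two squared distances is an affine function of the
preference point. Hence we can choose a rational $\zeta>0$, with polynomially many
bits, small enough to preserve every strict comparison. We will use only comparisons
that are strict before the points are moved.

\subsubsection{The (partial) preference lists}

\begin{definition}
The {\em window} of a person in a gadget is the set of people whom that person ranks
strictly below the first partner and strictly above the second partner.
\end{definition}

\begin{lemma}\label{lem:lists}
Everybody ranks their first partner first. The windows satisfy the following.
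\begin{enumerate}
\item[(i)] The window of a near-sighted gadget member is contained in the cluster of
that person's two partners. In particular, $w_u$ and $M'_v$ have empty windows.
\item[(ii)] For $e=(u,v)$, both men of $e$ have $w'_u$ in their windows, and both
women of $e$ have $M_v$ in their windows.
\item[(iii)] The window of a far-sighted person consists of these people of the other
sex: all members of edge gadgets; all members of other vertex gadgets at the same
height as the first partner; and, for $M_u$ and $w'_v$ only, all dummies.
\end{enumerate}
\end{lemma}

\begin{proof}
A near-sighted person's first partner is at distance~$0$ from the preference point,
and so is ranked first. For a near-sighted gadget member, the second partner is at
distance at most $2.2$, while anyone outside the partners' cluster is at distance at
least $7.8$. This proves~(i). In~(ii), the person named is at distance
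$\sqrt{t_e^2+1}$ and the second partner is at the greater distance $2t_e$.

Now consider a far-sighted person with preference point $(X_z,\sigma H)$, where
$\sigma=\pm1$. In all four cases, the table puts the first partner at $(X_z,\sigma)$
and the second at $(X_z,-\sigma)$. Their squared distances are $(H-1)^2$ and
$(H+1)^2$. Any other gadget member of their sex, at position $(X,h)$ say, has
$0<(X-X_z)^2\le H$, and squared distance
\[
(H-\sigma h)^2+(X-X_z)^2 .
\]
This lies strictly between $(H-1)^2$ and $(H+1)^2$ if $h\in\{\sigma,0\}$, and
exceeds $(H+1)^2$ if $h=-\sigma$. A dummy has squared distance in $[H^2,H^2+H]$ if
$\sigma=-1$, and at least $9H^2$ if $\sigma=1$. The people with $\sigma=-1$ are $M_u$
and $w'_v$. So the first partner is nearest, and~(iii) holds.
\end{proof}

\subsection{Male- and female-optimal matchings}\label{sect:mfo}

Match the dummy couples and turn every gadget off. Every man then has his first
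choice, so this matching is stable and male-optimal. With every gadget on, every
woman has her first choice, so that matching is female-optimal. By
Section~\ref{sect:opt}, every stable matching contains the dummy couples, and it
gives each gadget member the first partner, the second partner, or a member of the
window.

\subsection{Describing the stable matchings}

\begin{definition}
A {\em link} is a pair consisting of a man and a woman from different gadgets, each
of whom is in the other's window.
\end{definition}

\begin{lemma}\label{lem:links}
The links are exactly the pairs $(M_e,w'_u)$, $(M'_e,w'_u)$, $(M_v,w_e)$ and
$(M_v,w'_e)$, for $e=(u,v)\in E$.
\end{lemma}

\begin{proof}
These pairs are links by parts (ii) and (iii) of Lemma~\ref{lem:lists}. For the
converse, take any link and consider three cases.

Case (I) The man belongs to an edge $e=(u,v)$. The woman then lies in the women's
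cluster at~$u$. Suppose she belongs to an edge $e'=(u,v')$. Then the man lies in the
men's cluster at~$v'$, so $v'=v$ and $e'=e$, which is impossible for a link. As $w_u$
has an empty window, the woman is~$w'_u$.

Case (II) The man belongs to a vertex and the woman to an edge $e=(u,v)$. The man
lies in the men's cluster at~$v$. As $M'_v$ has an empty window, he is~$M_v$.

Case (III) The man belongs to a vertex $z$ and the woman to a vertex $z'\neq z$. By
Lemma~\ref{lem:lists}(i), both are far-sighted, so the pair is $(M_z,w'_{z'})$. Since
$w'_{z'}$ is in the window of~$M_z$, she has the same height as~$w_z$. By the table of
positions, $z$ and $z'$ lie in different classes of~$G$. Since $M_z$ is in the window
of~$w'_{z'}$, he has the same height as~$M_{z'}$. So $z$ and $z'$ lie in the same class.
This case therefore cannot occur.
\end{proof}

\begin{lemma}\label{lem:stable}
A matching is stable if and only if it contains the dummy couples, every gadget is on
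or off, and for every edge $e=(u,v)$,
\begin{equation}\label{eq:imp}
v\text{ is on}\ \Longrightarrow\ e\text{ is on},\qquad\quad
e\text{ is on}\ \Longrightarrow\ u\text{ is on}.
\end{equation}
\end{lemma}

\begin{proof}
By Section~\ref{sect:mfo}, every pair in a stable matching is a dummy couple, a pair
inside a gadget, or a link. The women of $V_2$ lie in no link, so they are matched
inside their gadgets. Hence so are the men of~$V_2$. The only links of the women of
$E$ go to men of~$V_2$. So these women, and with them the men of~$E$, are matched
inside their gadgets. The only links of the women of $V_1$ go to men of~$E$, and the
same conclusion follows for~$V_1$. Thus every gadget is on or off.

Now take any matching that contains the dummy couples and has every gadget on or off.
Dummies have their first choices and cannot block. No pair inside a gadget blocks,
because either both men or both women of the gadget have their first choices. A
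blocking pair from two different gadgets must be a link, since nobody has a partner
worse than the second partner. A link blocks exactly when both of its members have
their second partners, that is, when the man's gadget is on and the woman's is off.
By Lemma~\ref{lem:links}, conditions~(\ref{eq:imp}) say precisely that no link blocks.
\end{proof}

\subsection{Computing the costs}

We can now complete the proof of Lemma~\ref{lem:main}. Given a stable matching~$\cM$,
let
\[
C=\{u\in V_1: u\text{ is on}\}\cup\{v\in V_2: v\text{ is off}\}.
\]
By~(\ref{eq:imp}), $C$ is a vertex cover. Conversely, given a vertex cover~$C$, turn
on each $u\in C\cap V_1$, each $v\in V_2\setminus C$, and each edge at such a~$v$.
Leave all other gadgets off. Then~(\ref{eq:imp}) holds, so we obtain a stable matching
that determines~$C$.

The dummy men contribute exactly $D$ to $x(\cM)$. The rank that a gadget man gives to
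his partner is her rank among the $n_0$ gadget women, plus the number of dummies whom
he prefers to her. The first terms sum to at most $n_0^2=D$. By Lemma~\ref{lem:lists},
the second term is $D$ for a man $M_u$ whose gadget is on, and is $0$ in every other
case. This gives the bounds on $x(\cM)$. In the same way, the only gadget women who
prefer any dummy to their partners are the $w'_v$ whose gadgets are off, and they
prefer all $D$ dummies. This gives the bounds on $y(\cM)$.\hfill$\Box$

\medskip
Appending zero coordinates gives the same preference lists in the $k$-Euclidean model
for every $k\ge2$.

\section{Balanced stable matchings in the $k$-attribute model}\label{sect:attr}

\subsection{The case $k\ge3$}\label{sect:lift}

The standard lifting to a paraboloid turns a $2$-Euclidean instance into a
$3$-attribute instance. Replace each position point $\bar q$ by
$(\bar q,\|\bar q\|^2)$ and each preference point $\hat p$ by $(2\hat p,-1)$. The dot
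product of the new vectors is $\|\hat p\|^2-\|\hat p-\bar q\|^2$, so the lists do not
change. After appending zeros, Lemma~\ref{lem:main} holds in the $k$-attribute model
for every $k\ge3$. We now prove the lower bound.

\begin{restate}{Theorem~\ref{thm:hard}}
Assume SSEH. For every $\varepsilon>0$, it is NP-hard to approximate $\BSM$ within
$2-\varepsilon$. This remains so in the $k$-Euclidean model for $k\ge2$ and in the
$k$-attribute model for $k\ge3$.
\end{restate}

\begin{proof}
Apply Lemma~\ref{lem:main} to a graph from Theorem~\ref{thm:man}. We may assume that
$N$ exceeds any given constant, since smaller graphs can be decided by exhaustive
search.

In the Yes case, some vertex cover has exactly $\lfloor(1/2+\delta)N\rfloor$ vertices
on each side: take the complement of the independent set and add vertices if
necessary. So some stable matching satisfies
\begin{equation}\label{eq:yes}
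x,y\le D\bigl((1/2+\delta)N+2\bigr)\qquad\text{and}\qquad|x-y|\le D.
\end{equation}
In the No case, every vertex cover has more than $(1-\delta)N$ vertices on some side.
So every stable matching satisfies
\begin{equation}\label{eq:no}
\max\{x,y\}\ge D(1-\delta)N.
\end{equation}
For small $\delta$ and large~$N$, the ratio of these two bounds on $\OPT$ exceeds
$2-\varepsilon$.
\end{proof}

\subsection{Other measures of fairness}

The same instances give lower bounds for two further objectives. The first
interpolates between the egalitarian and balanced objectives. The second follows
Iwama, Miyazaki and Yanagisawa~\cite{IMY}. Let $\Delta$ be the smaller of the values
of $|x-y|$ at the male-optimal and female-optimal matchings, and call a stable
matching {\em $\tau$-equal} if $|x-y|\le\tau\Delta$. For each fixed tolerance, they
approximate the cheapest such matching with a ratio less than~$2$. Part~(ii) below
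shows that this ratio has to approach~$2$ as the tolerance shrinks.

\begin{corollary}
Assume SSEH and fix $\varepsilon>0$. In each of the models of
Theorem~\ref{thm:hard}, the following hold.
\begin{enumerate}
\item[(i)] For fixed $p>1$, the minimum of $(x^p+y^p)^{1/p}$ over stable matchings can
be approximated within $2^{1-1/p}$, and is NP-hard to approximate within
$2^{1-1/p}-\varepsilon$.
\item[(ii)] For fixed $\tau\in(0,1)$, the minimum of $x+y$ over $\tau$-equal stable
matchings is NP-hard to approximate within $2-\tau-\varepsilon$, even on instances
that have such a matching.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), we have $(x^p+y^p)^{1/p}\le x+y\le2^{1-1/p}(x^p+y^p)^{1/p}$. So, as
in~(\ref{eq:two}), an egalitarian matching achieves the stated ratio. By
(\ref{eq:yes}) and~(\ref{eq:no}), the optimum is at most
$2^{1/p}D((1/2+\delta)N+2)$ in the Yes case and at least $D(1-\delta)N$ in the No case.

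For (ii), the two extreme matchings determine the covers $V_2$ and~$V_1$, so
$D(N-1)\le\Delta\le D(N+1)$. For large $N$, any matching with $|x-y|\le D$ is
therefore $\tau$-equal. This includes a matching that determines the cover
$V_1\cup V_2$, which always exists. It also includes the matching in~(\ref{eq:yes}),
which has $x+y\le D((1+2\delta)N+4)$. In the No case, every $\tau$-equal stable
matching has
\[
x+y=2\max\{x,y\}-|x-y|\ge2D(1-\delta)N-\tau D(N+1).
\]
In both parts, take $\delta$ small and $N$ large.
\end{proof}

\subsection{The 1-attribute case}

The rotation poset of a $1$-attribute instance is a chain~\cite{CGM}. All stable
matchings can then be listed in polynomial time, so $\BSM(1\textrm{-attribute})$ can
be solved exactly. We do not treat the $2$-attribute or $1$-Euclidean cases here.

\section{Approximating within a factor less than 2}\label{sect:alg}

We now return to unrestricted preference lists. Our goal is the following converse to
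the reduction of Section~\ref{sect:euclid}.

\begin{lemma}\label{lem:conv}
If $\HIS(\beta)$ is solvable in polynomial time, then $\BSM$ has an approximation
algorithm with ratio $2-\beta(3n^2)/15$. The same implication holds for randomized
algorithms.
\end{lemma}

\subsection{From rotations to vertex covers}

We use the standard passage from downsets to bipartite vertex covers. Given an
instance with rotation poset $(P,\preceq)$, form a bipartite graph $\Gamma$ with
classes $L$ and~$R$. Each rotation $r$ has $a(r)$ copies in $L$ and $b(r)$ copies
in~$R$. A copy of $r$ in $L$ is adjacent to a copy of $r'$ in $R$ if and only if
$r\preceq r'$. Each class has at most $n^2$ vertices. For a vertex cover $C$
of~$\Gamma$, put
\[
x(C)=x_0+|C\cap L|,\qquad y(C)=y_0+|C\cap R|.
\]

\begin{lemma}\label{lem:cover}
For every stable matching $\cM$ there is a vertex cover $C$ of $\Gamma$ with
$x(C)=x(\cM)$ and $y(C)=y(\cM)$. From any vertex cover $C$, one can compute in
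polynomial time a stable matching $\cM$ with $x(\cM)\le x(C)$ and $y(\cM)\le y(C)$.
\end{lemma}

\begin{proof}
Given $\cM=\cM_\cD$, let $C$ consist of the copies in $L$ of rotations in $\cD$ and
the copies in $R$ of rotations outside~$\cD$. This is a cover because $\cD$ is a
downset, and its costs are given by~(\ref{eq:costs}).

Given $C$, let $\cD$ be the downset generated by the rotations that have a copy in
$R\setminus C$. Every copy in $L$ of a rotation in $\cD$ has a neighbor in
$R\setminus C$, and so belongs to~$C$. Every copy in $R$ of a rotation outside $\cD$
belongs to $C$ by the definition of~$\cD$. Now apply~(\ref{eq:costs}) to~$\cM_\cD$.
\end{proof}

\subsection{Rounding a fractional cover}

We prove Lemma~\ref{lem:conv}. Write $\beta$ for $\beta(3n^2)$ and put
$\eta=\beta/15\le1/30$. The algorithm carries out the following steps for each integer
$B$ with $1\le B\le n^2$.

\begin{enumerate}
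\item Find $f\colon L\cup R\to[0,1]$ such that $f(\ell)+f(r)\ge1$ for every edge
$(\ell,r)$ of~$\Gamma$, and
\[
x_0+\sum_{\ell\in L}f(\ell)\le B,\qquad y_0+\sum_{r\in R}f(r)\le B.
\]
If this linear program is infeasible, go on to the next~$B$.

\item Record the sets
\begin{align*}
C_1&=\{\ell\in L:f(\ell)\ge\tfrac12-\eta\}\cup\{r\in R:f(r)\ge\tfrac12+\eta\},\\
C_2&=\{\ell\in L:f(\ell)\ge\tfrac12+\eta\}\cup\{r\in R:f(r)\ge\tfrac12-\eta\}.
\end{align*}

\item Let $T$ be the set of vertices with $f\ge3/4$, and let $U$ be the set of vertices
with $f>1/4$. Let $N=\lfloor(2+18\eta)B\rfloor$. If $U$ has at most $N$ vertices on each
side, add isolated vertices to the induced subgraph $\Gamma[U]$ until each side has
exactly~$N$. Run the $\HIS$ algorithm on this graph, stopping it at its time bound. If
it returns an independent set~$J$, record $C_3=T\cup(U\setminus J)$.
\end{enumerate}

The sets $C_1$ and $C_2$ are vertex covers by the constraints of Step~1. So is $C_3$:
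an edge with no endpoint in $T$ has both endpoints in~$U$, and they cannot both lie
in~$J$. The algorithm converts each recorded cover to a stable matching by
Lemma~\ref{lem:cover}, and returns the best of these. It runs in polynomial time.

Consider the round with $B=\OPT$. By Lemma~\ref{lem:cover} there is a cover $C^*$ with
$x(C^*),y(C^*)\le B$, so the linear program is feasible. We show that some cover
recorded in this round has $\max\{x,y\}\le(2-\eta)B$.

Markov's inequality bounds both $y(C_1)$ and $x(C_2)$ by
$B/(\frac12+\eta)\le(2-\eta)B$. So we are done unless
\[
x(C_1)>(2-\eta)B\qquad\text{and}\qquad y(C_2)>(2-\eta)B,
\]
which we now assume. Let $A=C_1\cap L$. Subtracting $(\frac12-\eta)\,x(C_1)$ from both
sides of $x_0+\sum_{\ell\in L}f(\ell)\le B$ gives
\[
(\tfrac12+\eta)x_0+\sum_{\ell\in A}\bigl(f(\ell)-\tfrac12+\eta\bigr)
+\sum_{\ell\in L\setminus A}f(\ell)
\ \le\ B-(\tfrac12-\eta)(2-\eta)B\ \le\ \tfrac52\eta B.
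\]
All terms on the left are nonnegative. Each vertex of $T\cap L$, which is a subset
of~$A$, contributes at least $1/4$. So does each vertex of $(U\cap L)\setminus A$.
Therefore
\begin{equation}\label{eq:small}
x_0+|T\cap L|+|(U\cap L)\setminus A|\le10\eta B.
\end{equation}
Markov's inequality also gives $|A|\le B/(\frac12-\eta)\le(2+8\eta)B$. Together
with~(\ref{eq:small}), this yields $|U\cap L|\le(2+18\eta)B$, and hence
$|U\cap L|\le N$. The same argument applied to $C_2$ gives $y_0+|T\cap R|\le10\eta B$
and $|U\cap R|\le N$.

So Step~3 calls the $\HIS$ algorithm, and $2B\le N\le3n^2$. The vertices of the padded
graph that are outside $C^*$ form an independent set. It has at least $N-B\ge N/2$
vertices on each side, so the promise holds. Thus $J$ has at least $\beta N$ vertices
on each side, and
\[
x(C_3)\le x_0+|T\cap L|+(1-\beta)N\le10\eta B+(1-\beta)(2+18\eta)B
\le(2+28\eta-2\beta)B=(2-2\eta)B.
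\]
The same bound holds for $y(C_3)$. The analysis relies on only this one call to the
$\HIS$ algorithm, so it also covers the randomized case.\hfill$\Box$

\subsection{The equivalence}

\begin{restate}{Theorem~\ref{thm:equiv}}
Fix $k\ge2$ and $k'\ge3$. The following are equivalent: (a)~$\BSM$,
(b)~$\BSM(k\textrm{-Euclidean})$, or (c)~$\BSM(k'\textrm{-attribute})$ has a
$(2-\varepsilon)$-approximation algorithm for some constant $\varepsilon>0$;
(d)~$\HIS(\beta)$ is solvable in polynomial time for some constant $\beta>0$.
\end{restate}

\begin{proof}
Statement (a) implies (b) and~(c), since the lists can be computed from the points or
vectors. Lemma~\ref{lem:conv} shows that (d) implies~(a).

Suppose (b) or (c) holds, where we may take $\varepsilon$ rational and at most~$1$. We
solve $\HIS(\varepsilon/4)$. If $N<16/\varepsilon$, use exhaustive search. Otherwise
apply Lemma~\ref{lem:main}, followed in case~(c) by the lifting of
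Section~\ref{sect:lift}. The promise gives $\OPT\le D(N/2+2)$. So the matching returned
by the approximation algorithm determines a vertex cover with at most
\[
(2-\varepsilon)(N/2+2)\le N-\varepsilon N/2+4\le(1-\varepsilon/4)N
\]
vertices on each side. Its complement is the required independent set.
\end{proof}

\subsection{Finding the independent set}

The last step is to solve $\HIS$ with a slowly decreasing parameter. Balanced separator
techniques were used by Karakostas~\cite{Karakostas} to obtain a saving of the same
order for vertex cover in general graphs. Here a maximum matching turns our problem
into a directed separator problem.

\begin{lemma}\label{lem:his}
Let $\alpha$ and $K$ be the constants of Theorem~\ref{thm:acmm}, and let
$\beta=\alpha/(6K\sqrt{\log2N})$. There is a randomized polynomial-time algorithm that,
given an instance of $\HIS$, returns with probability at least $3/4$ an independent set
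with at least $\beta N$ vertices on each side.
\end{lemma}

\begin{proof}
Compute a maximum matching $(u_1,v_1),\ldots,(u_h,v_h)$ of~$G$, with $u_j\in V_1$ and
$v_j\in V_2$, and let $d=N-h$. The unmatched vertices form an independent set with $d$
vertices on each side. We compute a second independent set and return whichever has the
larger smaller side. It suffices to analyze the second set when $d<\beta N$. In that case
$d\le N/6$.

Form a directed graph on the $2h$ matched vertices. For every edge $(u_i,v_j)$ of~$G$,
including those with $i=j$, add a {\em heavy} arc $u_i\to v_j$ of capacity~$N$. For every
$j$, add an arc $v_j\to u_j$ of capacity~$1$.

Let $J^*$ be the promised independent set, and let
\[
S^*=\{u_j:u_j\in J^*\}\cup\{v_j:v_j\notin J^*\}.
\]
No heavy arc leaves $S^*$, because $J^*$ is independent. At least $N/2-d$ matching edges
have $u_j\in J^*$, and these lie entirely inside~$S^*$. At least $N/2-d$ others have
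$v_j\in J^*$, and these lie entirely outside. So $S^*$ and its complement each have at
least $N-2d\ge2h/3$ vertices, and $S^*$ is $\frac13$-balanced. Its capacity is the number
of matching edges that miss~$J^*$, which is at most $h-2(N/2-d)=d$.

With probability at least $3/4$, Theorem~\ref{thm:acmm} therefore returns an
$\alpha$-balanced set $S$ whose capacity $\kappa$ satisfies
\[
\kappa\le K\sqrt{\log2N}\cdot d\le\alpha N/6\le\alpha h.
\]
As $\kappa<N$, no heavy arc leaves~$S$. Hence
$J=\{u_j:u_j\in S\}\cup\{v_j:v_j\notin S\}$ is independent, and $u_j\in S$ implies
$v_j\in S$. Exactly $\kappa$ matching edges are split by~$S$, so
\[
|S|=2|J\cap V_1|+\kappa,\qquad 2h-|S|=2|J\cap V_2|+\kappa .
\]
Both left-hand sides are at least $2\alpha h$. So $J$ has at least
$\alpha h/2\ge\alpha N/4\ge\beta N$ vertices on each side.
\end{proof}

\begin{restate}{Theorem~\ref{thm:alg}}
For some constant $c>0$, $\BSM$ has a randomized approximation algorithm with
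ratio $2-c/\sqrt{\log 2n}$.
\end{restate}

\begin{proof}
Round the parameter of Lemma~\ref{lem:his} down to a power of~$2$ and apply
Lemma~\ref{lem:conv}. We have $\beta(3n^2)=\Omega(1/\sqrt{\log2n})$.
\end{proof}

\end{document}
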